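\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\sq}{\textsc{$(p,k)$-Square Covering}}
\newcommand{\rec}{\textsc{$(p,k)$-Rectangle Covering}}

\title{Short Hardness Proofs for Covering Points by Disjoint Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in the plane, we want to cover all but $k$ of them by $p$ disjoint axis-aligned boxes, keeping the largest box as small as possible. Ahn et al.\ proved that, for fixed $k$ and variable $p$, the optimal area is NP-hard to approximate within $2.25$ for squares and within any constant for rectangles. We give short proofs of both statements, in which every point is specified by a formula. For squares, each variable of a Boolean formula is a straight row of points, each clause is a straight column, and an occurrence moves one point by one unit. This needs no planarity and excludes every ratio below $4$. For rectangles, three points for each edge of a planar graph suffice.
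\end{abstract}

\section{Introduction}

One way to cluster noisy data is to enclose most of it in a few small boxes. Let $P$ be a set of $n$ points in the plane, and let $p>0$ and $k\ge0$ be integers. The task is to choose $p$ closed axis-aligned boxes that leave at most $k$ points of $P$ uncovered, so as to minimize the maximum area of a box. The boxes must be \emph{disjoint}, which here permits contact along boundaries. The uncovered points are the \emph{outliers}. Depending on the shape of the boxes, this is the \sq\ or the \rec\ problem.

Ahn et al.~\cite{ahn} introduced these problems. Their main hardness result (Theorems~1 and~2 there) says that for every fixed $k$, with $p$ part of the input, both problems are NP-hard, and remain so if we accept an approximation within ratio $2.25$ for squares or within any constant ratio for rectangles. Both of their reductions start from planar 3-SAT. The first uses variable rings, clause gadgets, switches, and routed wires of prescribed parity. The second thickens rectilinear trees into polygons, perturbs them, reshapes them near each clause, and adds a negation gadget. The same paper gives algorithms for $p\le3$, which are independent of the hardness result and are not treated here.

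For squares that may overlap, hardness is due to Fowler et al.~\cite{fpt} and to Megiddo and Supowit~\cite{ms}, who route a closed chain for each variable through crossings and clause junctions. Feder and Greene~\cite{fg} used drawings of planar graphs to exclude every ratio below $2$ in side length, that is, below $4$ in area. Barish and Shibuya~\cite{bs} recently proved fine-grained lower bounds and counting hardness for covering by squares of a fixed size, with or without disjointness. For rectangles of bounded area and free shape, we know of no proof other than that of~\cite{ahn}.

We borrow two ideas. The first is to tie each square to a reference point and to let its horizontal and vertical positions carry separate signals. This underlies the crossings in the early reductions, and Abrahamsen and Stade~\cite{as} use it systematically for packing squares in a polygon. The second is to encode a vertex cover of size $t$ in a graph with $m$ edges by $m+t$ sets that cover three points per edge. This is Poljak's double subdivision~\cite{poljak}, which Badanidiyuru et al.~\cite{bkl} realized with a \emph{prescribed} family of rectangles that may overlap. Our contribution consists of two point sets (see also Table~\ref{tab}):

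\begin{itemize}
\item \textit{Squares} (Section~\ref{sec:sq}). The point set is a picture of the variable--clause incidence matrix of a formula. There is no embedding, no wire to route or bend, and no parity to adjust. The only outside fact used is the NP-hardness of SAT.
\item \textit{Rectangles} (Section~\ref{sec:rec}). We place three points per edge so that the area bound alone rules out all unwanted rectangles, while the wanted ones do not even touch. We use the NP-hardness of planar vertex cover and a standard way of drawing planar graphs, where~\cite{ahn} uses planar 3-SAT and a rectilinear drawing.
\end{itemize}

\begin{table}[h]
\centering
\caption{Source problems and excluded approximation ratios}\label{tab}
\smallskip
\begin{tabular}{|l|c|c|}\hline
 & Squares & Rectangles\\ \hline
Ahn et al.~\cite{ahn} & planar 3-SAT; $2.25$ & planar 3-SAT; any constant\\ \hline
This paper & SAT; any ratio below $4$ & planar vertex cover; any constant, and $2^n$\\ \hline
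\end{tabular}
\end{table}

\section{NP-Hardness Results}

Each reduction produces a set $P\subset\mathbb Z^2$, a number $p$, and an integer threshold $A\ge1$. Call a box \emph{small} if its area is less than $A$. For a yes-instance, $p$ disjoint boxes of area well below $A$ cover $P$. For a no-instance, $p$ small boxes cannot cover $P$ even if they overlap. We need not distinguish $p$ boxes from at most $p$ boxes, since tiny ones can be added far away.

Outliers are handled in the same way for both shapes. Let $D$ be the largest coordinate occurring in $P$, and obtain $P'$ by adding the points $(D+iA,D+iA)$ for $1\le i\le k$. A covering of $P$ leaves at most $k$ outliers in $P'$. The converse is as follows.

\begin{lemma}\label{lem:out}
If $p$ small boxes cover all but at most $k$ points of $P'$, then $p$ small boxes, possibly overlapping, cover $P$.
\end{lemma}
\begin{proof}
Give each outlier a tiny square of its own, so that at most $p+k$ small boxes cover $P'$. A small box containing an added point contains no other point of $P'$. Hence we can delete $k$ boxes and still cover $P$.
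\end{proof}

\subsection{Covering Points with Squares}\label{sec:sq}

A CNF formula is \emph{monotone} if each clause is \emph{positive} (no literal is negated) or \emph{negative} (all are). It is well known that SAT stays NP-hard for such formulas: for each variable $z$, replace $\neg z$ everywhere by a new variable $z'$, and then add the clause $\neg z\vee\neg z'$.

\subsubsection{Reduction}

Let $F$ be a monotone formula with variables $z_1,\dots,z_N$, negative clauses $C_1,\dots,C_r$, and positive clauses $C_{r+1},\dots,C_m$. Put $s_j=-1$ for $j\le r$ and $s_j=+1$ for $j>r$. The set $P$ consists of the following integer points (Figure~\ref{fig}).
\begin{itemize}
\item For each variable $z_i$, \emph{row $i$} is formed by the points $(x,4i)$ with $2\le x\le4m+2$.
\item For each clause $C_j$, \emph{column $j$} is formed by the points $(4j,y)$ with $1\le y\le4N+1$, except that whenever $z_i$ occurs in $C_j$, the point $(4j,4i+1)$ is \emph{moved} to $(4j-s_j,4i+1)$.
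\end{itemize}
An \emph{anchor} is a point of $P$ whose coordinates are both even. Let $p$ be the number of anchors and let $A=4$. The \emph{helper} of the moved point $(4j-s_j,4i+1)$ is the anchor $(4j-2s_j,4i)$, which lies in row $i$ and in no column.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.52]
\foreach \x/\y in {2/4,4/3,6/4,8/3,10/4,1/8,3/7,5/8,7/8,9/8,4/1,4/5,7/1,7/6}
  {\filldraw[fill=black!12,draw=black!45] (\x,\y) rectangle ++(1,1);}
\foreach \y in {4,8}{
  \foreach \x in {2,4,6,8,10} {\fill (\x,\y) circle (0.17);}
  \foreach \x in {3,5,7,9} {\fill (\x,\y) circle (0.09);}}
\foreach \x in {4,8}{
  \foreach \y in {2,6} {\fill (\x,\y) circle (0.17);}
  \foreach \y in {1,3,7} {\fill (\x,\y) circle (0.09);}}
\foreach \x/\y in {5/5,5/9,7/5,7/9}
  {\filldraw[fill=white,thick] (\x,\y) circle (0.15);}
\node[left] at (0.7,4) {$z_1$ true};
\node[left] at (0.7,8) {$z_2$ false};
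\node at (4,0.1) {$\neg z_1\vee\neg z_2$};
\node at (8,0.1) {$z_1\vee z_2$};
\end{tikzpicture}
\caption{The entire instance for $(\neg z_1\vee\neg z_2)\wedge(z_1\vee z_2)$, with a covering. Large dots are anchors and hollow dots are moved points.}\label{fig}
\end{figure}

A \emph{cell} is a unit square with integer corners. An \emph{orientation} gives each anchor $a$ a horizontal direction $\sigma=\pm1$ (right or left) and a vertical direction $\tau=\pm1$ (up or down), and thereby selects the cell with opposite corners $a$ and $a+(\sigma,\tau)$. It is \emph{valid} if the selected cells cover $P$.

\begin{lemma}\label{lem:cells}
A valid orientation gives a covering of $P$ by $p$ disjoint unit squares. Conversely, if $p$ small squares, possibly overlapping, cover $P$, then a valid orientation exists.
\end{lemma}
\begin{proof}
A cell contains at most one anchor. So the selected cells are distinct, and distinct cells are disjoint. Conversely, a small square has side less than $2$, so its integer points lie in one cell. Thus $p$ cells cover $P$. As there are $p$ anchors, these cells correspond one-to-one to the anchors they contain.
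\end{proof}

\begin{lemma}\label{lem:sat}
A valid orientation exists if and only if $F$ is satisfiable.
\end{lemma}
\begin{proof}
($\Rightarrow$) If an anchor of a row points left, so does the next anchor to its right, since otherwise the point between them is uncovered. Set $z_i$ to true if the anchor $(4r+2,4i)$ points right, and to false otherwise.

Column $j$ has points at $2N+1$ odd heights. It has only $2N$ anchors, and the cell of each reaches one odd height. So some point of odd height in the column is covered by the cell of an anchor outside the column. This must be a moved point $(4j-s_j,4i+1)$. The anchor must be its helper, because the only other candidate, $(4j-2s_j,4i+2)$, is not in $P$. Hence the helper points in direction $s_j$. If $j\le r$, it points left and has abscissa $4j+2\le4r+2$, so $z_i$ is false. If $j>r$, it points right and has abscissa $4j-2\ge4r+2$, so $z_i$ is true. In both cases $z_i$ satisfies $C_j$.

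($\Leftarrow$) Fix a satisfying assignment. For each clause $C_j$ choose a variable $z_i$ that satisfies it, and put $y_j=4i+1$. Orient the anchors as follows.
\begin{itemize}
\item \emph{Horizontally:} the anchors of row $i$ point right if $z_i$ is true and left otherwise. An anchor of column $j$ that is in no row points in direction $-s_j$.
\item \emph{Vertically:} the anchors of column $j$ point away from height $y_j$. An anchor that is in no column points up.
\end{itemize}
All anchors and all rows are covered. It remains to consider a point $q$ of odd height $y$ in column $j$. If $q$ was moved for a variable that satisfies $C_j$, its helper has directions $(s_j,+1)$ and covers it. Otherwise $y\ne y_j$. Let $a$ be the anchor $(4j,y\pm1)$ on the side nearer to $y_j$. Its cell reaches height $y$, so it covers $q$ if $q$ was not moved. If $q$ was moved for a variable $z_i$ that does not satisfy $C_j$, then $a$ is in row $i$ or in no row. Either way $a$ points in direction $-s_j$, and again its cell covers $q$.
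\end{proof}

The set $P'$ has $O(Nm)+k$ points. By Lemmas~\ref{lem:out}--\ref{lem:sat}, its optimal area with $k$ outliers is at most $1$ if $F$ is satisfiable and at least $4$ otherwise. This proves the first theorem.

\begin{theorem}\label{thm:sq}
For every fixed $k\ge0$, with $p$ part of the input, \sq\ is NP-hard. So is approximating it within any ratio below $4$, and in particular within $2.25$.
\end{theorem}

\subsection{Covering Points with Rectangles}\label{sec:rec}

Given a planar graph $G$ and an integer $t$, it is NP-hard to decide whether $G$ has a \emph{vertex cover} of size at most $t$, that is, a set of at most $t$ vertices meeting every edge~\cite{gjs}. We may assume that $G$ has $N$ vertices, none isolated, and $m\ge1$ edges.

\subsubsection{Numbering the graph}

Every planar graph has a \emph{visibility representation}, computable in linear time~\cite{rt,tt}. In it, the vertices are pairwise non-intersecting horizontal segments, called bars, and each edge is a vertical segment that joins the bars of its ends and meets no other bar. We keep only the order of these segments.

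\begin{lemma}\label{lem:num}
In polynomial time we can number the vertices $1,\dots,N$ and the edges $1,\dots,m$ so that, whenever $e=uv$ is an edge and $u<w<v$, the edges at $w$ are all smaller than $e$ or all larger than $e$.
\end{lemma}
\begin{proof}
Number the bars from bottom to top and the edges from left to right, breaking ties arbitrarily. The bar of $w$ lies at a height spanned by $e$ but misses $e$. It is therefore strictly to one side of $e$, and so are the edges at $w$.
\end{proof}

\subsubsection{Reduction}

Identify vertices and edges with their numbers. Let the integer $R\ge2$ be the desired gap, and put
\[
p=m+t,\qquad A=Rm,\qquad M=A+1 .
\]
For each edge $e=uv$ with $u<v$, the set $P$ contains the three points
\[
a_e=(Me,\;Mu),\qquad b_e=(Me,\;Mv-e),\qquad c_e=(Me+1,\;Mv).
\]
We call $a_e$ a \emph{port} of $u$ and $c_e$ a \emph{port} of $v$. Since $1\le e<M$, no other point of $P$ has the same height as $b_e$, and the ports of a vertex $w$ are exactly the points of height $Mw$.

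\begin{lemma}\label{lem:yes}
If $G$ has a vertex cover $K$ of size at most $t$, then $p$ disjoint rectangles of area at most $m$ cover $P$.
\end{lemma}
\begin{proof}
For each $w\in K$, take the shortest horizontal segment $H_w$ containing the ports of $w$. For each edge $e$, this covers $a_e$ or $c_e$. Take the bounding box $B_e$ of the remaining points of $e$, which are $\{b_e\}$, $\{a_e,b_e\}$ or $\{b_e,c_e\}$. Its area is $0$ or $e$. These at most $m+t$ rectangles cover $P$.

The segments $H_w$ have different heights, and the boxes $B_e$ lie in the separate strips $Me\le x\le Me+1$. If $B_e$, with $e=uv$ and $u<v$, reaches the height of $H_w$, then $u<w<v$, because ports of vertices in $K$ were left out of $B_e$. By Lemma~\ref{lem:num}, $H_w$ then misses the strip of $e$. So no two of the rectangles share a point.
\end{proof}

\begin{lemma}\label{lem:no}
If $p$ small rectangles, possibly overlapping, cover $P$, then $G$ has a vertex cover of size at most $t$.
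\end{lemma}
\begin{proof}
A rectangle containing $a_e$ and $c_e$ has width at least $1$ and height at least $M$. A rectangle containing two points of different edges at different heights has width at least $M-1=A$ and height at least $1$. Neither is small. Consequently, all ports in a small rectangle belong to one vertex, and a small rectangle containing $b_e$ contains no point of another edge.

For each edge $e$, set aside one rectangle containing $b_e$. These $m$ rectangles are distinct, and together they miss at least one of $a_e,c_e$ for every $e$. The missed ports are covered by the other $t$ rectangles, so they belong to at most $t$ vertices. These vertices meet every edge.
\end{proof}

By Lemmas~\ref{lem:out}, \ref{lem:yes} and~\ref{lem:no}, the optimal area for $P'$ with $k$ outliers is at most $m$ if $G$ has a vertex cover of size at most $t$, and at least $Rm$ otherwise. The set $P'$ has $n=3m+k$ points, whose coordinates have $O(\log(Rn))$ bits. The reduction is therefore polynomial for every constant $R$, and also for $R=2^n+1$. This proves the second theorem.

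\begin{theorem}\label{thm:rec}
For every fixed $k\ge0$, with $p$ part of the input, \rec\ is NP-hard. So is approximating it within any constant ratio, or even within ratio $2^n$.
\end{theorem}

\section{Concluding remarks}

The arguments for no-instances never use disjointness, so both theorems also hold when the boxes may overlap. The squares constructed for a yes-instance are all unit squares, so Theorem~\ref{thm:sq} holds whether or not congruence is required.

As in~\cite{ahn}, we have counted points and segments as rectangles of area zero. Theorem~\ref{thm:rec} does not depend on this convention: the rectangles of Lemma~\ref{lem:yes} share no point, so they can be thickened slightly. This strict separation is the only use of planarity. For an arbitrary graph and numbering, the only contacts are crossings of a horizontal and a vertical segment. If one asks just for disjoint interiors, Lemma~\ref{lem:num} can thus be dropped.

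For overlapping squares and $k=0$, the bound $4$ is best possible unless $\mathrm P=\mathrm{NP}$, since the side length can be approximated within a factor of $2$~\cite{gon}. We do not know whether ratio $4$ can be attained with disjoint squares.

\end{document}
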